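\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}

\title[An elementary dimension bound]{An elementary proof of the dimension bound on skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belletti showed that, when $A$ is not a root of unity, the Kauffman bracket skein module of a closed $3$-manifold with a genus $g\geq 2$ Heegaard splitting has dimension at most $B^{3g-3}$, for an explicit intersection count $B$. We prove this directly from the Kauffman relations, with a constant no larger than his. The proof needs no basis theorem for handlebodies, no recoupling theory and no Ehrhart theory.
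\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Witten asked whether the Kauffman bracket skein module $S(M,\Q(A))$ of a closed oriented $3$-manifold always has finite dimension; the question is recorded in \cite{Car17}.

The first general finiteness theorem was obtained in \cite{GJS23} by deformation quantization. Further proofs were given in \cite{BD25}, through recurrence relations, and in \cite{JR25}, through holonomic modules. Belletti \cite{Bel26} then found a much shorter argument, which also bounds the dimension and covers every $A$ that is not a root of unity. We give a simpler proof of his theorem.

\begin{theorem}\label{thm:main}
Let $R$ be a field and suppose that $A\in R^*$ is not a root of unity; for example, $R=\Q(A)$ or $R=\C$. From any genus $g\geq 2$ Heegaard splitting of a closed oriented $3$-manifold $M$ one can compute an integer $B$ with
$$\dim S(M,R)\leq B^{3g-3}.$$
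\end{theorem}

Our $B$ is given in Definition \ref{dfn:B}. It never exceeds the constant $s+2w$ of \cite{Bel26}.

\begin{remark}
The strategy is that of \cite{Bel26}, which builds on the growth estimates of \cite{BD25}: independent skeins in $M$ yield many independent skeins of bounded size in one handlebody. The elements $y_{i,c}$ that we use for this are Belletti's, up to scalars. The simplification lies in what is needed to make the strategy work.
\begin{itemize}
\item In \cite{Bel26} the vacuum operator is obtained from the basis of colored spines, a family of spectral projectors, the fusion and bubble rules, and the formula for theta coefficients. We replace all of these by Lemma \ref{lem:cut}. Its proof rests on the observation that circles slide off a tangle that has no bottom endpoints, and this alone forces every coefficient we need to be non-zero.
\item In \cite{Bel26} the growth of the handlebody is computed with Ehrhart quasipolynomials and a count of independent parity conditions. We use only the obvious upper and lower bounds, and a $\limsup$.
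\end{itemize}
We quote only two facts: the Kauffman bracket of a tangle is well defined, and curves without bigons are in minimal position.
\end{remark}

\begin{remark}
The local identities below have well-known antecedents. Lemma \ref{lem:circle} is classical (see \cite[Chapter 14]{Lic97} and \cite[Proposition A.2]{RSA14}), and the elements $f_k$ derived from it are the Jones--Wenzl idempotents \cite{Wen87}. We include the short proofs so that the argument is complete. Lemma \ref{lem:cut} is the analogue, away from roots of unity, of the fusion identities for the Kirby color used in \cite{Rob95}. Lemma \ref{lem:vacuum} expresses the orthogonality of colored spines for the Yang--Mills measure of \cite{BFK03}.
\end{remark}

\textbf{AI disclaimer:} This note was written by an AI system.

\section{Definitions and notation}

Fix $R$ and $A$ as in Theorem \ref{thm:main}. For an oriented $3$-manifold $X$, the space $S(X)=S(X,R)$ is spanned by the isotopy classes of framed links in $X$, including $\emptyset$, modulo the relations
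$$L_\times=AL_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=(-A^2-A^{-2})L.$$
Curves drawn on a surface are framed by that surface. The scalars
$$\lambda_k=-A^{2k+2}-A^{-2k-2}\qquad (k\geq 0)$$
are pairwise distinct, since $\lambda_j-\lambda_k=(A^{2k+2}-A^{2j+2})(1-A^{-2j-2k-4})$. This is our only use of the hypothesis on $A$.

A \emph{diagram} is a crossingless system of arcs in a rectangle. Let $T(k,l)$ be the vector space with basis the diagrams having $k$ endpoints at the bottom and $l$ at the top. We write $xy$ for $x$ stacked above $y$, each closed loop being replaced by $\lambda_0$. We write $x\otimes y$ for juxtaposition and $x^*$ for the reflection of $x$ in a horizontal line. Kauffman's state sum \cite{Kau87} gives each framed tangle an isotopy invariant value in some $T(k,l)$, and identities between these values may be applied inside any ball of a $3$-manifold.

A \emph{turnback} is an arc joining adjacent endpoints on the same side. Every diagram in $T(k,k)$ other than $\id$ has a turnback at the top and one at the bottom.

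A triple $(k_1,k_2,k_3)$ of non-negative integers is \emph{admissible} if it has even sum $k$ and satisfies the triangle inequalities. Divide $k$ points into consecutive groups of sizes $k_1,k_2,k_3$. A diagram in $T(0,k)$ with no turnback inside a group exists exactly when the triple is admissible. It is then unique, and we call it the \emph{vertex diagram}.

Now let $M=H\cup_\Sigma H'$ be a Heegaard splitting of genus $g\geq2$. As in \cite{Bel26}, choose framed trivalent spines $\Gamma\subset H$ and $\Gamma'\subset H'$ that are isomorphic as abstract graphs. Each has $n=3g-3$ edges. The framing thickens $\Gamma$ to an oriented surface $F$ with $H=F\times[0,1]$, and we put $\Lambda=\Gamma\times\{1\}\subset\Sigma$. The arcs of $F$ dual to the edges cut $F$ into hexagons, one for each vertex. Above the arc dual to $e$ lies a disk $D_e\subset H$ with boundary $\alpha_e$. Primes denote the same objects for $H'$.

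We write $i(\cdot,\cdot)$ for the minimal number of transverse intersections in $\Sigma$ up to isotopy, curves being kept off the vertices of $\Lambda$. By removing innermost bigons, a multicurve can be made to realize its intersection numbers with all the $\alpha'_{e'}$ at once \cite[Proposition 1.7]{FM12}.

\begin{definition}\label{dfn:B}
We set
$$B=\max_{e'}\Big(i(\Lambda,\alpha'_{e'})+2\sum_e i(\alpha_e,\alpha'_{e'})\Big).$$
Thus $B\leq s+2w$, where $s=\max_{e'}i(\Lambda,\alpha'_{e'})$ and $w=\sum_{e,e'}i(\alpha_e,\alpha'_{e'})$.
\end{definition}

\begin{definition}
A \emph{coloring} $c$ assigns non-negative integers to the edges of $\Gamma$ so that the triple at each vertex is admissible. Its largest value is $|c|$. The multicurve $\gamma_c\subset F$ is formed by the corresponding vertex diagrams in the hexagons. We let $h(N)$ be the number of colorings with $|c|\leq N$; it is the same for $\Gamma$ and $\Gamma'$.

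Finally, $\mathcal F_NS(H)$ is the span of the links that cross each disk $D_e$ at most $N$ times, and likewise for $H'$.
\end{definition}

\section{Proof of the bound}

Lemma \ref{lem:span} limits the number of independent skeins of a given size in $H'$. The other three lemmas serve to produce many such skeins.

\begin{lemma}\label{lem:span}
The $\gamma_c$ with $|c|\leq N$ span $\mathcal F_NS(H)$. The same holds for $H'$, so $\dim\mathcal F_NS(H')\leq h(N)$.
\end{lemma}

\begin{proof}
Project the link to $F$, with all crossings and framing kinks inside the hexagons, and resolve the crossings. Then delete the circles contained in a hexagon, and push each turnback in a hexagon across the side on which it ends. Each push lowers the number of intersections with a disk, so the process stops. What remains in each hexagon is a vertex diagram.
\end{proof}

Let $z_k\in T(k,k)$ be $k$ vertical strands surrounded by one circle. For a polynomial $p$, the element $p(z_k)$ is a combination of such pictures with several parallel circles. Sliding the circles gives
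\begin{equation}\label{eq:slide}
p(z_l)\,x=x\,p(z_k)\qquad\text{for } x\in T(k,l).
\end{equation}
Let $I_j\subset T(k,k)$ be the ideal spanned by the diagrams with at most $j$ arcs running from bottom to top, with $I_{-1}=0$.

\begin{lemma}\label{lem:circle}
For $0\leq j\leq k$ we have $(z_k-\lambda_j)I_j\subset I_{j-1}$.
\end{lemma}

\begin{proof}
A diagram with $j$ arcs from bottom to top factors through $j$ points. By \eqref{eq:slide}, it is therefore enough to show that $\id$ has coefficient $\lambda_k$ in $z_k$, for every $k$.

Let the upper arc of the circle pass over the strands and the lower arc under them. Smoothing a crossing turns the outer end of its strand to the left, with weight $A$, or to the right, with weight $A^{-1}$. A right turn immediately followed by a left turn creates a turnback. So a contributing state has $a$ left turns followed by $k-a$ right turns on the upper arc, and $b$ left turns followed by $k-b$ right turns on the lower arc. This state has weight $A^{2(a+b-k)}$, and it consists of a cap in position $a$ above a cup in position $b$. It equals $\lambda_0\,\id$ if $a=b$, equals $\id$ if $|a-b|=1$, and has a turnback otherwise. The coefficient is thus
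\[
\lambda_0\sum_{a=0}^kA^{4a-2k}+2\sum_{a=0}^{k-1}A^{4a+2-2k}=\lambda_k.\qedhere
\]
\end{proof}

Define
$$\omega_r(t)=\prod_{j=1}^{r}\frac{t-\lambda_j}{\lambda_0-\lambda_j},\qquad\qquad f_k=\prod_{j=0}^{k-1}\frac{z_k-\lambda_j}{\lambda_k-\lambda_j}\in T(k,k).$$
Applying Lemma \ref{lem:circle} one factor at a time gives the following.
\begin{itemize}
\item[(a)] If $k\leq r$, then $\omega_r(z_k)\in I_0$. In other words, it is a combination of products $xy^*$ of diagrams $x,y\in T(0,k)$.
\item[(b)] We have $f_k-\id\in I_{k-1}$. Moreover $f_k$ kills a turnback placed above or below it: once slid past the turnback, its circles surround $k-2$ strands, and $\prod_{j=0}^{k-2}(z_{k-2}-\lambda_j)=0$. Hence $f_k^2=f_k$.
\end{itemize}
Since $f_k$ is made of surrounding circles, it looks the same from either side and from either end of the strands.

\begin{lemma}\label{lem:cut}
Let $f=f_{k_1}\otimes f_{k_2}\otimes f_{k_3}$ and $k=k_1+k_2+k_3\leq r$. If $(k_1,k_2,k_3)$ is not admissible, then $\omega_r(z_k)f=0$. If it is admissible, with vertex diagram $u$, then the scalar $\theta=\theta(k_1,k_2,k_3):=u^*fu$ is non-zero and
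$$\omega_r(z_k)f=\theta^{-1}fuu^*f.$$
\end{lemma}

\begin{proof}
By \eqref{eq:slide} we have $\omega_r(z_k)f=f\omega_r(z_k)f$, and by (a) this is a combination of terms $fxy^*f$. By (b), such a term vanishes unless $x$ and $y$ are both the vertex diagram. This settles the first case. In the second it gives $\omega_r(z_k)f=\mu\,fuu^*f$ for some $\mu\in R$.

Multiply this on the right by $u$. The circles slide off the bottom and contribute $\omega_r(\lambda_0)=1$, so $fu=\mu\theta\,fu$. The diagram $u$ has coefficient $1$ in $fu$, because every term of $f$ other than $\id$ creates a turnback inside a group. Hence $fu\neq0$ and $\mu\theta=1$.
\end{proof}

Let $\phi_c$ be obtained from $\gamma_c$ by inserting $f_{c(e)}$ along each edge $e$. Expanding each $f_{c(e)}$ in diagrams and using Lemma \ref{lem:span}, we see that $\phi_c$ is a combination of multicurves $\gamma_{c''}$ with $|c''|\leq|c|$. Let
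$$\Omega_N=\prod_e\omega_{2N}(\alpha_e),$$
where a monomial stands for a union of parallel copies of the curves $\alpha_e$.

\begin{lemma}\label{lem:vacuum}
Let $|c|,|c'|\leq N$. Draw $\phi_c$ on $F\times\{1\}$, draw $\phi_{c'}$ on $F\times\{0\}$, and draw $\Omega_N$ on a parallel copy of $\Sigma$ just outside $H$. In a neighborhood of $H$, this skein is zero if $c\neq c'$, and is $\kappa_c\,\emptyset$ with $\kappa_c\neq0$ if $c=c'$.
\end{lemma}

\begin{proof}
Near $\alpha_e$ the surface $\Sigma$ is a tube. Slit it along one vertical side to obtain a rectangle. This rectangle contains $f_{c(e)}\otimes f_{c'(e)}$ and is surrounded by $\omega_{2N}$, so Lemma \ref{lem:cut} applies to the triple $(c(e),c'(e),0)$. If $c(e)\neq c'(e)$ for some $e$, the result is zero.

If $c=c'$, the strands are cut at each edge $e$, at the cost of a factor $\theta(c(e),c(e),0)^{-1}$. On each side of the cut, the upper strands are joined to the lower ones by nested arcs. This leaves one closed diagram on the boundary of each ball $(\text{hexagon})\times[0,1]$. It consists of two copies of the vertex diagram, joined through the three idempotents, so it evaluates to the scalar $\theta$ of the triple at that vertex. Thus $\kappa_c$ is a product of scalars $\theta^{\pm1}$, all non-zero by Lemma \ref{lem:cut}.
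\end{proof}

We can now prove Theorem \ref{thm:main}, in the following precise form.

\begin{theorem}
With $B$ as in Definition \ref{dfn:B}, we have
$$\dim S(M,R)\leq B^{3g-3}\leq(s+2w)^{3g-3}.$$
\end{theorem}

\begin{proof}
Let $L_1,\dots,L_d$ be links that are linearly independent in $S(M)$. Since links span $S(M)$, it suffices to show that $d\leq B^n$. By general position the $L_i$ miss $\Gamma$, so we may push them into $H'$, beyond a collar of $\Sigma$ in which the disks $D'_{e'}$ are vertical. Choose $C$ such that each $L_i$ crosses each of these disks at most $C$ times. For $|c|\leq N$ put
$$y_{i,c}=L_i\sqcup\Omega_N\sqcup\phi_c\in S(H'),$$
with $\phi_c$ on $F\times\{1\}\subset\partial H'$ and $\Omega_N$ on a parallel copy of $\Sigma$ in the collar.

These $d\,h(N)$ elements are linearly independent. Indeed, for $|c'|\leq N$, adding $\phi_{c'}$ along the bottom face of $H$ defines a linear map $S(H')\to S(M)$. By Lemma \ref{lem:vacuum}, it sends $y_{i,c'}$ to $\kappa_{c'}L_i$ and kills $y_{i,c}$ for $c\neq c'$.

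They also lie in $\mathcal F_{BN+C}S(H')$. Indeed, $y_{i,c}$ is a combination of links $L_i\sqcup\beta\sqcup\gamma_{c''}$. Here $\beta$ consists of at most $2N$ copies of each $\alpha_e$, and $\gamma_{c''}$ runs at most $N$ times along each edge of $\Lambda$. Put $\beta$ and $\gamma_{c''}$ in minimal position with the curves $\alpha'_{e'}$, each in its own level of the collar. The number of times the link then crosses $D'_{e'}$ is at most
$$C+2N\sum_ei(\alpha_e,\alpha'_{e'})+N\,i(\Lambda,\alpha'_{e'})\leq C+BN.$$

Lemma \ref{lem:span} now gives
\begin{equation}\label{eq:growth}
d\,h(N)\leq h(BN+C)\qquad\text{for all }N.
\end{equation}
Let $K=\limsup_{N\to\infty} h(N)/N^n$. Then $K$ is finite, since $h(N)\leq(N+1)^n$. It is positive, since every assignment of even numbers from $[N/2,N]$ to the edges is a coloring. Dividing \eqref{eq:growth} by $N^n$ and taking the $\limsup$ yields $dK\leq B^nK$, so $d\leq B^n$.
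\end{proof}

\end{document}
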